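\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Log}{Log}

\begin{document}
\title{Fewnomial upper bounds from monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a non-zero real function $\sum_{i,j\le n}P_{ij}(x)\,x^{\alpha_i}(1-x)^{\beta_j}$, with arbitrary exponents in $[0,1[$ and $\deg P_{ij}\le d$, has $O((d+1)n^2)$ roots in $]0,1[$. This is optimal up to the constant. It follows that a trinomial and a $t$-nomial have $O(\rho t^2)$ isolated positive common zeros, whatever their degrees, if the Newton polygon of the latter fits in the $\rho$-th dilate of the Newton triangle of the former. We also show that Kouchnirenko's conjectured bound $2t-2$, which is false in general, holds for all coefficients once the exponents are far enough apart.
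\end{abstract}

\section{Introduction}

Descartes' rule bounds the number of positive roots of a univariate polynomial in terms of its number of monomials. Khovanskii~\cite{Kh91} proved that such bounds exist for square systems, and Bihan and Sottile~\cite{BS07} lowered them. Their true order of magnitude is unknown even for a bivariate system
\begin{equation}\label{eq:sys}
f=g=0,
\end{equation}
in which $f$ has $t$ terms and $g$ has three. We allow real exponents and write $\Delta(\cdot)$ for the Newton polygon. We assume throughout that $\Delta(g)$ is a triangle, since otherwise two applications of Descartes' rule give the bound $2t-2$. The positive solutions of~\eqref{eq:sys} then correspond to the roots in $]0,1[$ of a function
\begin{equation}\label{eq:F}
F(x)=\sum_{i=1}^t c_i\,x^{k_i}(1-x)^{l_i}.
\end{equation}
Here the $(k_i,l_i)$ are the exponents of $f$, in affine coordinates where $\Delta(g)$ is the triangle $\Delta_0=\{k,l\ge0,\ k+l\le1\}$.

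Kouchnirenko's conjecture predicts at most $2t-2$ solutions. Avenda\~no~\cite{Av09} proved a linear bound when all $k_i,l_i$ are integers, but Haas~\cite{H02} had found a system with $t=3$ and five solutions. For arbitrary exponents, the bound $2^t-2$ of Li, Rojas and Wang~\cite{LRW03} was brought down to $O(t^3)$ by Koiran, Portier and Tavenas~\cite{KPT15}, using Wronskians. After refinements by M\"uller and Regensburger~\cite{MR23} and by El Hilany and Tavenas~\cite{ET24}, it stands at $t^3/3-3t^2/2+25t/6-3$. Mousseau~\cite{Mo26} recently obtained a quadratic bound for the multiplicity of a single solution.

Our first result is a quadratic bound for the number of all solutions, when the two Newton polygons have comparable sizes. The letters $C$ and $c$ denote positive absolute constants, which may change from line to line. Roots and solutions are counted with multiplicities.

\begin{theorem}\label{th:system}
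Let $\rho\ge1$, and suppose that a translate of $\rho\,\Delta(g)$ contains $\Delta(f)$. Then~\eqref{eq:sys} has at most $C\rho\,t^2$ isolated positive solutions.
\end{theorem}

The hypothesis is invariant under monomial changes of coordinates and puts no restriction on the degrees. Haas' system has degree above $100$, and one can take $\rho=3$ for it. More generally, if $f$ and $g$ have degree at most $D$ and $\Delta(g)$ has area at least $\varepsilon D^2$, the bound is $O(t^2/\varepsilon)$.

The key step in~\cite{ET24} is the bound $\deg P+\deg Q+2$ on the number of roots of $x^\alpha(1-x)^\beta P-Q$. We deduce Theorem~\ref{th:system} from a statement of this kind with any number of terms. Let $\D$ be the disc $|x-1/2|<1/2$, on which powers are given their principal values.

\begin{theorem}\label{th:bezout}
Let $\alpha_1,\dots,\alpha_n,\beta_1,\dots,\beta_n\in[0,1[$, and let $P_{ij}\in\R[x]$ have degree at most $d$. If
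\begin{equation}\label{eq:grid}
F(x)=\sum_{i,j=1}^nP_{ij}(x)\,x^{\alpha_i}(1-x)^{\beta_j}
\end{equation}
is not identically zero, then it has at most $C(d+1)n^2$ roots in $\D$, and in particular in $]0,1[$.
\end{theorem}

This is sharp up to the value of $C$, for every $n$ and $d$. Indeed, if the $\alpha_i$ are distinct and the $\beta_j$ are distinct, the $n^2$ summands have different monodromies. The functions~\eqref{eq:grid} then form a space of dimension $(d+1)n^2$, so one of them has $(d+1)n^2-1$ roots in $]0,1[$. For exponents in $\frac1n\Z$, the statement follows from B\'ezout's theorem on the Fermat curve of degree $n$. Theorem~\ref{th:bezout} says that this order of magnitude persists for all real exponents. For $d=0$, the bounds of~\cite{KPT15,MR23,ET24} give $O(n^6)$ instead of $O(n^2)$.

Our last result concerns the opposite situation, where $\Delta(f)$ is very large. It says that distant groups of exponents contribute additively to the number of solutions.

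\begin{theorem}\label{th:far}
For every $t$ and $\rho\ge1$ there is a number $B=B(t,\rho)$ with the following property. Let
\[
F=\sum_{a=1}^b x^{\kappa_a}(1-x)^{\ell_a}\,G_a,
\]
where $G_a\not\equiv0$ has the form~\eqref{eq:F} with $t_a$ terms and exponents in $\rho\Delta_0$, and $\sum t_a\le t$. Suppose that $|\kappa_a-\kappa_{a'}|\ge B$ and $|\ell_a-\ell_{a'}|\ge B$ whenever $a\ne a'$. If $\nu_a$ is the number of roots of $G_a$ in $\D$, then the number of roots of $F$ in $]0,1[$ is at most
\[
2b-2+\sum_a\nu_a\ \le\ 2b-2+C\rho\sum_a t_a^2.
\]
In particular, if $|k_i-k_j|$ and $|l_i-l_j|$ are at least $B(t,1)$ for all $i\neq j$, then~\eqref{eq:sys} has at most $2t-2$ positive solutions.
\end{theorem}

The value $2t-2$ is attained with $k_i=l_i$. For fixed $g$ and $t$, the theorem shows that Kouchnirenko's bound holds, for every choice of coefficients, on all but a proportion $O(1/D)$ of the supports in $\{0,\dots,D\}^2$. Table~\ref{tab} compares our bounds with the previous ones.

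\begin{table}[h]
\centering
\begin{tabular}{l||c|c}
Exponents $(k_i,l_i)$ & \cite{KPT15,MR23,ET24} & This paper\\ \hline
in a bounded set & $O(t^3)$ & $O(t^2)$\\
in a bounded set, with $O(\sqrt t)$ values in each coordinate & $O(t^3)$ & $O(t)$\\
in bounded groups, far apart in both coordinates & $O(t^3)$ & $O(t^2)$\\
pairwise far apart in both coordinates & $O(t^3)$ & $2t-2$
\end{tabular}
\caption{Upper bounds on the number of isolated positive solutions of~\eqref{eq:sys}.}\label{tab}
\end{table}

We do not lower the exponent $3$ for all supports. Theorem~\ref{th:system} improves on the cubic bound only while $\rho\le ct$, and the proof of Theorem~\ref{th:far} gives no explicit value of $B$.

Theorem~\ref{th:system} is deduced from Theorem~\ref{th:bezout} in \S\ref{sec:red}. The proof of Theorem~\ref{th:bezout} uses no Wronskians. We continue $F$ analytically to the curve $e^u+e^v=1$. In \S\ref{sec:line} we prove a Jensen inequality on this curve, which loses a factor $r$ on a ball of radius $r$. It is the main new tool, and it can be seen as a quantitative counterpart to the transience of the curve, found by Lyons and McKean~\cite{LM84}. In \S\ref{sec:bezout} we bound the growth of $F$ at radius $r=40n$ by the interpolation method of Tur\'an~\cite{Tu84} and Tijdeman~\cite{Ti71}. The roots very close to $0$ or $1$ are treated with Petrov's argument~\cite{Pe86}, in the form given to it by Roitman and Yakovenko~\cite{RY96}.

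Theorem~\ref{th:far} is proved in \S\ref{sec:far} by a degeneration to sums of Gaussians. For these we adapt the heat flow argument of Kalai, Moitra and Valiant~\cite{KMV10}. A related use of partial differential equations, for sums of powers of quadratic polynomials, appears in~\cite{BKLNZ26}.

\section{Proof of Theorem~\ref{th:system}}\label{sec:red}

We begin with the usual reduction~\cite{LRW03}. If~\eqref{eq:sys} has a positive solution, the coefficients of $g$ do not all have the same sign. After division by a suitable term we have $g=x+y-1$, where $x$ and $y$ are monomials with positive coefficients in the original variables. As $\Delta(g)$ is a triangle, $(x,y)$ is a system of analytic coordinates on the positive orthant, in which $\Delta(g)=\Delta_0$.

Dividing $f$ by a monomial, we may assume that all its exponents $(k_i,l_i)$ lie in $\rho\Delta_0$. Setting $y=1-x$ gives~\eqref{eq:F}. If $F\equiv0$, no solution is isolated. Otherwise, let $\alpha_i$ and $\beta_i$ be the fractional parts of $k_i$ and $l_i$. The $i$-th term of $F$ is $x^{\alpha_i}(1-x)^{\beta_i}$ times a polynomial of degree $\lfloor k_i\rfloor+\lfloor l_i\rfloor\le\rho$. So Theorem~\ref{th:bezout} applies with $n=t$ and $d=\lfloor\rho\rfloor$. \qed

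\medskip
If the $k_i$ and the $l_i$ each take at most $n$ values modulo $1$, the same argument gives the bound $C\rho n^2$. This is the second line of Table~\ref{tab}.

\section{The logarithmic line}\label{sec:line}

To treat the singular points $0$, $1$ and $\infty$ on an equal footing, we write the curve $e^u+e^v=1$ as
\[
\Sigma=\{z=(w_0,w_1,w_2)\in\C^3\mid w_0+w_1+w_2=i\pi,\ \ e^{w_0}+e^{-w_1}=1\},
\]
with $u=w_0$ and $v=-w_1$. Indices are taken modulo $3$. If $x=e^{w_0}$, then $e^{w_1}=1/(1-x)$ and $e^{w_2}=1-1/x$. Hence $e^{w_j}+e^{-w_{j+1}}=1$ for every $j$, and cyclic permutations of the coordinates preserve the smooth curve $\Sigma$. Put
\[
|z|=\max_j|w_j|,\qquad \Sigma(r)=\{z\in\Sigma\mid |z|\le r\}.
\]

The components of $\Sigma\cap\{\re w_j<-1\}$ are the \emph{half-planes}
\[
H_{j,q}=\{z\in\Sigma\mid \re w_j<-1,\ \ w_{j+1}=2\pi iq-\Log(1-e^{w_j})\},\qquad q\in\Z.
\]
We use $w_j$ as the coordinate on $H_{j,q}$. There we have
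\begin{equation}\label{eq:half}
|w_{j+1}-2\pi iq|\le1/2,\qquad |z|\le|w_j|+2\pi|q|+4.
\end{equation}
Let $T_j$ be the translation of $\Sigma$ that adds $2\pi i$ to $w_j$ and subtracts it from $w_{j+2}$. It preserves each $H_{j,q}$, and $T_1$ maps $H_{0,q}$ onto $H_{0,q+1}$.

In this section, $r\ge10$ is an integer, $A=10^4$, and $\Omega=\{z\in\Sigma\mid|z|<Ar\}$.

\subsection{A Harnack inequality}

We first record a standard fact about the plane. Consider the rectangles
\[
\Pi'=[-20,-\tfrac14]+i[-1600,1600],\qquad \Pi=\ ]{-21},-\tfrac18[\ +\ i\,]{-1601},1601[.
\]
We regard their dilates $r\Pi'$ and $r\Pi$ as subsets of any given half-plane $H_{j,q}$.

\begin{lemma}\label{lem:weak}
If $h\ge0$ is superharmonic on $r\Pi$, then its mean over any segment in $r\Pi'$ of length at least $r/8$ is at most $C\min_{r\Pi'}h$.
\end{lemma}

\begin{proof}
Rescale by $1/r$. By the Riesz decomposition and Harnack's inequality, it suffices to treat the Green function of $\Pi$ with pole $\zeta$. Fix a closed rectangle in $\Pi$ whose interior contains $\Pi'$. If $\zeta$ lies outside it, Harnack's inequality applies again. If $\zeta$ lies in it, the minimum on $\Pi'$ is at least $c$, and the mean is at most $C$ because the singularity is logarithmic.
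\end{proof}

The next lemma lets us move from the central part of $\Sigma$ into a half-plane of any chosen type.

\begin{lemma}\label{lem:barrier}
Let $z\in\Sigma$ satisfy $|\re w_k(z)|\le r$ for $k=0,1,2$. Let $h\ge0$ be superharmonic near $\Sigma(|z|+101r)$. For each $j$, there is a point $z'\in\Sigma$ with
\[
\re w_j(z')=-20r,\qquad |z'|\le|z|+101r,\qquad h(z')\le20\,h(z).
\]
\end{lemma}

\begin{proof}
By symmetry we take $j=0$. Put $R=20r$ and $\xi_k=(w_k-i\im w_k(z))/R$. Consider the harmonic function
\[
\psi=\tfrac14+\re(\xi_2-\xi_0)+\tfrac14\re(\xi_0^2+\xi_1^2+\xi_2^2)
\]
on the open subset $U$ of $\Sigma$ where $\min_k\re w_k>-R$ and $\sum_k(\im\xi_k)^2<16$. We have $z\in U$ and $\psi(z)\ge1/4-1/10=3/20$.

The real parts of the $w_k$ add up to zero. Together with~\eqref{eq:half}, this gives $|\re w_k|\le R+1$ on $\overline U$. So $\overline U$ is a compact subset of $\Sigma(|z|+101r)$, on which $|\re\xi_k|\le1.005$ and $\sum(\re\xi_k)^2\le2.1$. It follows that $\psi\le3$ on $\overline U$, and that $\psi<0$ where $\sum(\im\xi_k)^2=16$. Where $\re w_1=-R$ or $\re w_2=-R$, \eqref{eq:half} gives $\re(\xi_2-\xi_0)\le-0.99$, and again $\psi<0$.

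Let $\mu$ be the minimum of $h$ on $\partial U\cap\{\re w_0=-R\}$. Then $h\ge\mu\psi/3$ on $\partial U$, and the minimum principle gives $h(z)\ge\mu/20$.
\end{proof}

Lemma~\ref{lem:barrier} does not say which half-plane contains $z'$. Averaging over translations removes this defect. Let $S_q$ be the copy of $r\Pi'$ in $H_{0,q}$.

\begin{proposition}\label{prp:harnack}
If $h\ge0$ is superharmonic on $\Omega$ and $z\in\Sigma(r)$, then
\[
\sum_{|q|\le r}\ \min_{S_q}h\ \le\ Cr\,h(z).
\]
\end{proposition}

\begin{proof}
Put $N=100r$, $h_0=h$, $z_0=z$, and
\[
h_{j+1}=\frac1{2N+1}\sum_{|p|\le N}h_j\circ T_j^{\,p}\qquad(j=0,1).
\]
These functions are non-negative and superharmonic near $\Sigma(8000r)$, which contains all the sets on which we apply the two lemmas. For $j=0,1$, we construct a point $z_{j+1}$, whose coordinates have real parts in $[-r,r]$, such that
\[
|z_{j+1}|\le|z_j|+103r,\qquad h_{j+1}(z_{j+1})\le C\,h_j(z_j).
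\]
Apply Lemma~\ref{lem:barrier} to $h_j$ and $z_j$, with the index $j$. The resulting point $z'$ lies in the copy of $r\Pi'$ in some $H_{j,q}$. In this half-plane, consider the line $\re w_j=-r/2$. The mean of $h_{j+1}$ over its segment $|\im w_j|\le\pi$ equals the mean of $h_j$ over its segment $|\im w_j|\le(2N+1)\pi$. By Lemma~\ref{lem:weak}, this is at most $Ch_j(z')$. Choose $z_{j+1}$ on the short segment where $h_{j+1}$ does not exceed its mean. By~\eqref{eq:half} we have $|z_{j+1}|\le|z'|+2r$, so $z_{j+1}$ is as required.

A last application of Lemma~\ref{lem:barrier} gives a point $z_3$ with $\re w_0(z_3)=-20r$, $|z_3|\le308r$ and $h_2(z_3)\le Ch(z)$. It lies in some $H_{0,q_3}$ with $|q_3|\le50r$. For $|p|,|p'|\le N$, the point $T_0^pT_1^{p'}z_3$ lies in $S_{q_3+p'}$, because $308r+4\pi N\le1600r$. Every $q$ with $|q|\le r$ is of the form $q_3+p'$. Hence
\[
h_2(z_3)\ \ge\ \frac1{2N+1}\sum_{|q|\le r}\ \min_{S_q}h.\qedhere
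\]
\end{proof}

\subsection{A Jensen inequality}

\begin{proposition}\label{prp:jensen}
Let $G$ be holomorphic on $\Omega$, with $|G|\le M$, and let $z\in\Sigma(r)$ satisfy $G(z)\ne0$. Then $G$ has at most $Cr\log(M/|G(z)|)$ zeros in $\Sigma(r)$.
\end{proposition}

\begin{proof}
Let $\cG$ be the Green function of $\Omega$, taken to be zero on pairs of points in different components. For $|q|\le r$, the set $\Omega$ contains the copy of $r\Pi$ in $H_{0,q}$. Comparison with the Green function of this rectangle gives $\cG\ge c$ on $S_q\times S_q$.

Let $\zeta\in\Sigma(r)$ and $a\in S_q$. Proposition~\ref{prp:harnack}, applied to $\cG(\cdot,a)$ at $\zeta$, gives $\cG(\zeta,a)\ge c/r$. As $\cG$ is symmetric, $\cG(\cdot,\zeta)\ge c/r$ on each of the $2r+1$ sets $S_q$. We now apply the proposition to $\cG(\cdot,\zeta)$ at $z$, and obtain
\[
\cG(z,\zeta)\ \ge\ \frac{2r+1}{Cr}\cdot\frac cr\ \ge\ \frac{c}{Cr}.
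\]
The result follows from the Poisson--Jensen inequality $\sum_{G(\zeta)=0}\cG(z,\zeta)\le\log(M/|G(z)|)$.
\end{proof}

\section{Proof of Theorem~\ref{th:bezout}}\label{sec:bezout}

After merging terms and adding zero terms, we may assume that the $\alpha_i$ are distinct and that the $\beta_j$ are distinct. Let $V$ be the complex vector space of functions on $\Sigma$ spanned by
\[
e^{(\alpha_i+k)u+\beta_jv},\qquad 1\le i,j\le n,\quad 0\le k\le d.
\]
The principal logarithms $u=\Log x$ and $v=\Log(1-x)$ embed $\D$ in $\Sigma$, and $F$ is the restriction of an element of $V$. We fix $r=40n$.

\subsection{Growth on the logarithmic line}

The following lemma is due to Tijdeman~\cite{Ti71}. We recall its short proof.

\begin{lemma}\label{lem:tijdeman}
Let $E(u)=\sum_{k=1}^Nc_ke^{a_ku}$ with $|a_k|\le L$. For $\varrho>0$ and $\gamma\ge2$,
\[
\max_{|u|\le\gamma\varrho}|E|\ \le\ \gamma^Ne^{(\gamma+1)\varrho L}\max_{|u|=\varrho}|E|.
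\]
\end{lemma}

\begin{proof}
Newton's interpolation formula gives $E(u)=\sum_{k=0}^{N-1}b_k(u)\,\bigl(\prod_{l\le k}(\partial-a_l)E\bigr)(0)$, where $b_k(u)$ is the divided difference of $a\mapsto e^{au}$ at $a_1,\dots,a_{k+1}$. We have $|b_k(u)|\le|u|^ke^{L|u|}/k!$. By Cauchy's estimates, the second factor has modulus at most $k!\,\varrho^{-k}e^{\varrho L}\max_{|u|=\varrho}|E|$. It remains to note that $\sum_{k<N}\gamma^k\le\gamma^N$.
\end{proof}

The next lemma recovers an exponential sum from $n$ of its values. No separation of the $\beta_j$ is needed.

\begin{lemma}\label{lem:turan}
One can choose $\beta_j'\in\{\beta_j,\beta_j-1\}$ so that every $\varphi(v)=\sum_jc_je^{\beta_j'v}$ satisfies
\[
|\varphi(v)|\ \le\ C^ne^{2|v-v_0|}\max_{0\le q<n}|\varphi(v_0+2\pi iq)|\qquad\text{for all }v,v_0\in\C.
\]
\end{lemma}

\begin{proof}
Let $\omega_j=e^{2\pi i\beta_j}$ and $Q(w)=\prod_j(w-\omega_j)$. Since $|Q(0)|=1$, there is $\theta\in[-1,0[$ such that $\omega=e^{2\pi i\theta}$ satisfies $|Q(\omega)|\ge1$. Choose each $\beta_j'$ in $]\theta,\theta+1[$.

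Let $\Gamma$ be the boundary of $[\theta,\theta+1]+i[-1,1]$, and write $\zeta=e^{2\pi is}$ for $s\in\Gamma$. On the horizontal sides, $|\zeta-\omega_j|\ge1/2$. On the vertical sides, $\omega$ is the point of the unit circle nearest to $\zeta$, so $|\zeta-\omega_j|\ge|\omega-\omega_j|/2$. Thus $|Q(\zeta)|\ge2^{-n}$ on $\Gamma$.

By translation we may assume $v_0=0$. The polynomial
\[
\sum_{q=0}^{n-1}p_qw^q:=\int_\Gamma e^{sv}\,\frac{Q(\zeta)-Q(w)}{(\zeta-w)\,Q(\zeta)}\,\zeta\,ds
\]
satisfies $\sum|p_q|\le C^ne^{2|v|}$. By the residue theorem, its value at $\omega_j$ is $e^{\beta_j'v}$. Hence $\varphi(v)=\sum_qp_q\,\varphi(2\pi iq)$.
\end{proof}

\begin{proposition}\label{prp:growth}
Every $G\in V$ satisfies $\max_{\Sigma(Ar)}|G|\le e^{C(d+1)n}\max_{\Sigma(r)}|G|$.
\end{proposition}

\begin{proof}
Using $e^v=1-e^u$, we write $G$ as the restriction to $\Sigma$ of
\[
\Phi(u,v)=\sum_jE_j(u)\,e^{\beta_j'v}.
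\]
The frequencies of all the exponential sums $E_j$ belong to one subset of $[0,d+2]$ with $n(d+2)$ elements. Put $M_0=\max_{\Sigma(r)}|G|$ and $\varrho=(2n+1)\pi$, so that $4\varrho\le r$.

Suppose that $|u|=\varrho$. Then $u$ is at distance at least $\pi$ from $2\pi i\Z$, so $|1-e^u|\ge1/2$. Hence $v_0=\Log(1-e^u)$ satisfies $|v_0|\le\varrho+1+\pi$, and $|v_0+2\pi iq|\le2\varrho$ for $0\le q<n$. The $n$ points $(u,v_0+2\pi iq)$ therefore lie in $\Sigma(r)$. Lemma~\ref{lem:turan} gives
\[
|\Phi(u,v)|\le e^{Cn}M_0\qquad\text{for }|u|=\varrho,\ |v|\le Ar.
\]
For each such $v$, apply Lemma~\ref{lem:tijdeman} to $\Phi(\cdot,v)$ with $\gamma=Ar/\varrho\le C$. We get $|\Phi|\le e^{C(d+1)n}M_0$ whenever $|u|,|v|\le Ar$.
\end{proof}

The points of $\D$ with $|x|\ge e^{-r/2}$ and $|1-x|\ge e^{-r/2}$ lie in $\Sigma(r)$. By Propositions~\ref{prp:jensen} and~\ref{prp:growth}, $F$ has at most $C(d+1)n^2$ roots among them.

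\subsection{Roots near the endpoints}

The statement of the theorem is invariant under $x\mapsto1-x$. It thus remains to count the roots with $|x|<e^{-r/2}$. On $H_{0,0}$, the function $F$ takes the form
\[
F_0(u)=\sum_{j=1}^ne^{\alpha_ju}g_j(e^u),
\]
where each $g_j$ is holomorphic in the unit disc and real on $]{-1},1[$. For $1\le k\le n$, define
\begin{align*}
F_k(u)&=\frac1{2i}\Bigl(e^{-i\pi\alpha_k}F_{k-1}(u+i\pi)-e^{i\pi\alpha_k}F_{k-1}(u-i\pi)\Bigr)\\
&=\sum_{j>k}\Bigl(\prod_{l\le k}\sin\pi(\alpha_j-\alpha_l)\Bigr)e^{\alpha_ju}g_j\bigl((-1)^ke^u\bigr).
\end{align*}
These functions are real on the real axis. Let $K\le n$ be the first index with $F_K\equiv0$. For $k<K$, there is a non-zero $G_k\in V$ whose restriction to $H_{0,0}$ is $F_k(u)$ if $k$ is even, and $F_k(u+i\pi)$ if $k$ is odd.

Call $s\in[r/4,r/2]$ \emph{regular} if no $F_k$ with $k<K$ vanishes on the segment $-s+i[-\pi,\pi]$. All but finitely many $s$ are regular. For such $s$, let $2\pi\vartheta_k(s)$ be the increment of $\arg F_k$ up this segment. Let $N_k(s)$ be the number of zeros of $F_k$ in the half-strip $\{\re u<-s,\ |\im u|<\pi\}$, and put $N_K(s)=0$.

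\begin{lemma}\label{lem:petrov}
For regular $s$ and $k<K$, we have $N_k(s)\le N_{k+1}(s)+\vartheta_k(s)+1$.
\end{lemma}

\begin{proof}
As $\re u\to-\infty$, we have $F_k(u)=ae^{\gamma u}(1+o(1))$ uniformly, for some $a\ne0$ and $\gamma\ge0$. In particular, all these numbers of zeros are finite. Apply the argument principle to the rectangle $[-S,-s]+i[-\pi,\pi]$, indented inwards around any zeros on its horizontal sides. As $S\to\infty$ and the indentations shrink, the left side and the indentations make non-positive contributions. The right side contributes $2\pi\vartheta_k(s)$.

For real $u$, the imaginary part of $e^{-i\pi\alpha_{k+1}}F_k(u+i\pi)$ is $F_{k+1}(u)$. Divide this complex function by the real monic polynomial with the same zeros in $[-S,-s]$. This leaves the increments of the argument between the indentations unchanged. The quotient does not vanish, and its imaginary part either is identically zero or has at most $N_{k+1}(s)$ zeros in $]{-S},-s[$. So the top side contributes at most $\pi(N_{k+1}(s)+1)$. By conjugation, so does the bottom side.
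\end{proof}

\begin{lemma}\label{lem:flux}
There is a regular $s$ such that $\sum_{k<K}\vartheta_k(s)\le C(d+1)n^2$.
\end{lemma}

\begin{proof}
Let $M_k=\max_{\Sigma(Ar)}|G_k|$. The function $h=\log(M_k/|G_k|)$ is non-negative and superharmonic on $\Omega$. By Proposition~\ref{prp:growth}, it is at most $C(d+1)n$ at some point of $\Sigma(r)$. Proposition~\ref{prp:harnack} then gives $\min_{S_0}h\le C(d+1)n^2$. By Lemma~\ref{lem:weak}, a bound of the same form holds for the mean of $h$ over any horizontal segment of length $r/8$ in $S_0$.

Consider the function
\[
J(s)=\sum_{k<K}\frac1{2\pi}\int_{-\pi}^{\pi}\log\frac{M_k}{|F_k(-s+iy)|}\,dy,\qquad s\in[r/4,r/2].
\]
It is continuous and non-negative. By Fubini's theorem, its mean over $[3r/8,r/2]$ is at most $C(d+1)n^3$. Choose $s_1$ in this interval with $J(s_1)\le C(d+1)n^3$. By the Cauchy--Riemann equations, $J'(s)=\sum_k\vartheta_k(s)$ at regular $s$. Since $J(r/4)\ge0$, some regular $s$ between $r/4$ and $s_1$ satisfies $J'(s)\le8J(s_1)/r\le C(d+1)n^2$.
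\end{proof}

For this value of $s$, summing the inequalities of Lemma~\ref{lem:petrov} gives $N_0(s)\le C(d+1)n^2+n$. As $s\le r/2$, the number $N_0(s)$ counts every root of $F$ in $\D$ with $|x|<e^{-r/2}$. This proves Theorem~\ref{th:bezout}. \qed

\section{Proof of Theorem~\ref{th:far}}\label{sec:far}

We place $F$ in the span of a list of functions whose initial Wronskians have no real zeros. The model case is that of Gaussians.

\begin{lemma}\label{lem:gauss}
Let $q_1,\dots,q_b\in\R[s]$ be distinct polynomials of degree at most $2$ that vanish at $0$. Let $m_1,\dots,m_b$ be positive integers, all even except possibly $m_b$. If $m_b$ is odd, assume that $q_b''\ge q_a''$ for all $a$. Then the Wronskian of the functions $s^ke^{q_a}$, $0\le k<m_a$, does not vanish at $0$.
\end{lemma}

\begin{proof}
These functions are linearly independent. If the lemma fails, some non-zero sum $\sum p_ae^{q_a}$, with $p_a\in\R[s]$ and $\deg p_a<m_a$, vanishes at $0$ to an order $\mu\ge M:=\sum m_a$. Multiplying by a common Gaussian, we may assume $q_a''=-1/(2\tau_a)$ with $\tau_a>0$. Then $p_ae^{q_a}$ is the value at time $0$ of a solution of the heat equation $\partial_\tau=\partial_s^2$. This solution starts at time $-\tau_a$ from a \emph{source}, namely a distribution of order $\deg p_a$ supported at one point.

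Let $\Theta(s,\tau)$ be the sum of these solutions, each taken to be zero before its starting time. As $\varepsilon\to0$, the function $\varepsilon^{-\mu}\Theta(\varepsilon s,-\varepsilon^2)$ tends to a non-zero multiple of the Hermite polynomial $e^{-\partial_s^2}s^\mu$, which has $\mu$ simple real roots. So $\Theta$ has at least $M$ sign changes at some fixed time later than all the $-\tau_a$. This property survives small perturbations of the sources.

Perturb the starting times so that they are distinct, with source $b$ first if $m_b$ is odd. We now treat the non-zero sources in chronological order. Using finite differences with a small step, replace source $a$ by $\deg p_a+1\le m_a$ nearby point masses of alternating signs. The first source gives at most $m_a-1$ sign changes.

When a later source starts, the solution already present is analytic and not identically zero. After a small shift of the source, this solution has constant sign near all the new masses. As $m_a$ is even, at most $m_a/2$ of them have the opposite sign, so the number of sign changes grows by at most $m_a$. Convolution with a Gaussian does not increase the number of sign changes~\cite{Ka68}. We end with at most $M-1$ of them, a contradiction.
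\end{proof}

Next, consider a sequence of $b$-tuples $(\phi_1,\dots,\phi_b)$ of real analytic germs at $0$. The index of the sequence is omitted, and limits refer to it. For $a\ne a'$, put
\[
\phi_{aa'}=\phi_a-\phi_{a'},\qquad \lambda_{aa'}=|\phi_{aa'}'(0)|+|\phi_{aa'}''(0)|^{1/2}.
\]

\begin{proposition}\label{prp:wronskian}
Fix positive integers $m_1,\dots,m_b$, all even except possibly $m_b$. Assume that
\begin{itemize}
\item[\textbf{(i)}] $\lambda_{aa'}>0$ and $\phi_{aa'}^{(k)}(0)=o(\lambda_{aa'}^k)$, for all $a\ne a'$ and each $k\ge3$;
\item[\textbf{(ii)}] if $m_b$ is odd, then $\phi_{ba}''(0)\ge-o(\lambda_{ba}^2)$ for all $a<b$.
\end{itemize}
Then the Wronskian of the functions $s^ke^{\phi_a}$, $0\le k<m_a$, is eventually non-zero at $0$.
\end{proposition}

\begin{proof}
We may assume $\phi_a(0)=0$. Let $M=\sum m_a$, and work in $\R[s]/(s^L)$ for any fixed $L\ge M$. We prove the following claim by induction on $b$.

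\smallskip
\emph{If $\varepsilon>0$ is a sequence with $\varepsilon\lambda_{aa'}\to0$ for all $a\neq a'$, then the span of the functions
\[
s^k\exp\bigl(\phi_a(\varepsilon s)-\phi_1(\varepsilon s)\bigr),\qquad 1\le a\le b,\quad 0\le k<m_a,
\]
eventually has dimension $M$, and it converges to $\R[s]_{<M}$.}
\smallskip

This implies the proposition. Indeed, rescaling $s$ and multiplying by a common non-vanishing function do not affect whether a Wronskian vanishes.

The case $b=1$ is clear. For $b>1$, let $\varepsilon_*=1/\max\lambda_{aa'}$. It suffices to argue along a subsequence of any given subsequence. By \textbf{(i)}, we may therefore assume that $\phi_a(\varepsilon_*s)-\phi_1(\varepsilon_*s)$ converges coefficientwise to a polynomial $q_a$ of degree at most $2$. Group the indices according to the value of $q_a$. There are at least two classes, and $\varepsilon_*\lambda_{aa'}\to0$ within each class.

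By induction, at the scale $\varepsilon_*$, the span coming from a class $I$ converges to $e^{q_I}\R[s]_{<M_I}$, where $M_I=\sum_{a\in I}m_a$. Only the class of $b$ can have odd $M_I$, and in that case its $q_I''$ is maximal by \textbf{(ii)}. By Lemma~\ref{lem:gauss}, the sum of the limit spaces is direct and maps isomorphically onto $\R[s]/(s^M)$. Hence, at the scale $\varepsilon_*$, the whole span eventually has a basis
\[
s^k+\sum_{M\le l<L}c_{kl}\,s^l,\qquad 0\le k<M,
\]
with bounded coefficients $c_{kl}$. Passing to the scale $\varepsilon$ multiplies $c_{kl}$ by $(\varepsilon/\varepsilon_*)^{l-k}$, which tends to $0$.
\end{proof}

We can now prove Theorem~\ref{th:far}. As in \S\ref{sec:red}, Theorem~\ref{th:bezout} gives $\nu_a\le C\rho t_a^2$. The coordinate $s=\Log(x/(1-x))$ maps $\D$ onto the strip $|\im s|<\pi/2$, and $]0,1[$ onto $\R$. Write
\[
G_a=\pm\,Q_a(s)\,e^{\eta_a(s)},
\]
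where $Q_a\in\R[s]$ is monic of degree $\nu_a$, and $\eta_a$ is holomorphic in the strip and real on $\R$.

We first bound the derivatives of $\eta_a$. The real part of $G_a$ has the form
\[
\sum_jc_j\,|x|^{k_j}|1-x|^{l_j}\cos\bigl(k_j\arg x+l_j\arg(1-x)\bigr),
\]
and the arguments of the cosines are bounded by $\pi\rho/2$. Jointly in $s$ and the parameters, this function is therefore definable in the o-minimal structure $\R_{\mathrm{an},\exp}$~\cite{DM94}. Take a vertical line on which $G_a$ has no root in the strip. There $\re G_a$ is analytic and not identically zero, so by uniform finiteness its number of zeros is bounded in terms of $t$ and $\rho$. The same is then true of the oscillation of $\arg G_a$ on the line, and that of $\arg Q_a$ is at most $\pi\nu_a$. By continuity, $|\im\eta_a|$ is bounded in terms of $t$ and $\rho$ on the whole strip. Consequently,
\begin{equation}\label{eq:eta}
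|\eta_a^{(k)}|\le C(t,\rho,k)\quad\text{on }\R,\qquad k\ge1.
\end{equation}

Put $\chi_a=\kappa_a\log x+\ell_a\log(1-x)$ and $\phi_a=\chi_a+\eta_a$, so that $F=\sum\pm Q_ae^{\phi_a}$. For $\chi=\kappa\log x+\ell\log(1-x)$, the derivatives with respect to $s$ satisfy
\[
\chi'=\kappa(1-x)-\ell x,\qquad \chi''=-(\kappa+\ell)x(1-x),\qquad |\chi^{(k)}|\le C(k)\,|\chi''|\quad(k\ge3).
\]
In particular, $\kappa(1-x)=(1-x)\chi'-\chi''$ and $\ell x=-x\chi'-\chi''$. So $|\chi'|+|\chi''|\ge B/2$ everywhere when $|\kappa|,|\ell|\ge B$.

Order the groups by non-increasing $\kappa_a+\ell_a$, so that $\chi_a''$ is non-decreasing in $a$. Let $m_a$ be the least even integer greater than $\nu_a$. List the functions $s^ke^{\phi_a}$, $0\le k<m_a$, first by $a$ and then by $k$. We claim that, for $B$ large in terms of $t$ and $\rho$, no initial segment of this list has a Wronskian with a real zero.

If not, take a sequence of counterexamples with $B\to\infty$. As $b$ and the $m_a$ are bounded, we may assume that they are constant, as is the length of the segment. Translate the zero to $s=0$, which preserves the spaces $\R[s]_{<m}$. By~\eqref{eq:eta} and the formulas for $\chi$, we have
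\[
\lambda_{aa'}\to\infty,\qquad \phi_{aa'}^{(k)}(0)=O(\lambda_{aa'}^2)\quad(k\ge3),\qquad \phi_{aa'}''(0)\ge-O(1)\quad(a>a').
\]
This contradicts Proposition~\ref{prp:wronskian}, applied to the initial segment, and proves the claim.

If all the initial Wronskians of $M$ functions are non-vanishing on an interval, a non-trivial linear combination of them has at most $M-1$ roots there~\cite{P22}. The function $F$ is such a combination of the first $M=\sum_{a<b}m_a+\nu_b+1$ functions of the list. Since $m_a\le\nu_a+2$, it has at most $2b-2+\sum_a\nu_a$ roots in $]0,1[$. The last assertion of the theorem is the case where every $G_a$ is constant. \qed

\end{document}
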